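\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Two dimensional cloaking for the Helmholtz equation\\
at resonant frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a regularized two dimensional invisibility cloak tends to the ideal
one, the wave in the cloaked region acquires a non-local boundary
condition. This was proved by Lassas and Zhou and by Nguyen under
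non-resonance assumptions on the frequency.

In this paper we remove these assumptions. For the truncated cloak we find
the asymptotics of the wave at every frequency, for arbitrary sources and
for anisotropic, merely measurable contents. In free space we do the same
for the regularization of Kohn, Shen, Vogelius and Weinstein. We obtain the
exact blow-up rates and necessary and sufficient conditions for a source to
stay hidden. These conditions differ for the two regularizations. Passive
objects in free space are cloaked at every frequency, even when their
energy blows up. At a Dirichlet eigenvalue of the surrounding domain, the
non-local boundary operator changes sign on finitely many modes.
\end{abstract}

\section{Introduction}

Transformation optics hides a region by surrounding it with the medium that
results from blowing up a point \cite{GLU,PSS}; see also \cite{Le}. This
medium degenerates on the surface of the hidden region, and so one has to
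ask which boundary condition a wave obeys there. For finite energy
solutions of the three dimensional Helmholtz equation the answer is the
Neumann condition \cite{GKLU}.

One can also approach the question through nonsingular cloaks, in which a
set of small size $\rho$ is blown up in place of a point. Two such schemes
are common. The first truncates the ideal cloak. The second, due to Kohn,
Shen, Vogelius and Weinstein \cite{KSVW}, keeps the cloaked region fixed
and varies the transformation. Lassas and Zhou \cite{LZ} studied the first
scheme in the plane, for a homogeneous isotropic disc containing a smooth
source. They proved that the waves converge, and that the limit satisfies
a boundary condition involving $(-\p_\theta^2)^{1/2}$. Their theorem
excludes the eigenvalues of this non-local problem, which we call
\emph{resonances}, and the Dirichlet eigenvalues of the surrounding disc.
Nguyen \cite[Theorem 1.8]{Ng} treated the second scheme in free space with
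general contents. Away from resonances he obtained weak convergence inside
the cloak and a visibility of order $1/|\log\rho|$.

Much less has been proved at a resonance. Lassas and Zhou observed that the
energy may blow up. Nguyen \cite[Proposition 1.12]{Ng} showed that it does
so if the source is an eigenfunction, and that such a source is visible if
it is radial and the contents are homogeneous and isotropic. The survey
\cite{NV} records the same two results. They do not decide whether a
passive object is cloaked at a resonance, which sources are hidden, or how
large the wave becomes. For comparison, passive resonant objects are
treated for three dimensional acoustics in \cite{Ng}, and resonances for
Maxwell's equations in \cite{NT}.

In this paper we answer these questions. The main result,
Theorem~\ref{thm:main}, concerns the truncated cloak and has no hypothesis
on the frequency. The interior wave either converges, or grows exactly like
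$|\log\rho|$, or grows exactly like $\rho^{-1}$. If the background problem
is well posed, a source is hidden if and only if its projection onto the
resonant states has no monopole or dipole moment. Theorem~\ref{thm:second}
treats the second scheme, at every frequency in free space. There the
growth can reach $\rho^{-2}$, the exterior wave can itself blow up, and the
quadrupole moments enter the criterion. Thus at a resonance the visibility
of a source is not a property of the ideal cloak alone. In both schemes a
passive object has visibility $O(1/|\log\rho|)$ whenever the background
problem is well posed.

Physically, a resonant state is a multipole whose radiation is weakened by
the cloak while its amplitude is raised by the resonance, and the theorems
compare these two effects. Our method is related to two older subjects.
After a change of variables the cloak is a membrane with a concentrated
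mass, whose eigenvalues were studied in \cite{LS,LP}. Also, the splitting
of the resonant states by their decay, and the three scales that occur in
the second scheme, are those of the low energy resolvent expansions in the
plane \cite{BGD,JN,CD}. Lemma~\ref{lem:scales} is a variant of the
successive reduction to a kernel used in that theory.

The paper has the following plan. Section~\ref{sec:ideal} recalls the ideal
cloak and formulates the limit problem. In Section~\ref{sec:approx} we
construct the approximate cloaks and prove the two theorems. We then pass
to non-circular outer boundaries, and say which cases are left open.

\section{The ideal acoustic cloak}\label{sec:ideal}

\subsection{Background: changes of variables}

We understand the equation $\lambda\nabla\cdot\sigma\nabla u+\omega^2u=p$,
$\omega>0$, in the weak sense after division by $\lambda$. For a
bi-Lipschitz map $F$ put
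\[
F_*\sigma=\frac{DF\,\sigma\,DF^t}{|\det DF|}\circ F^{-1},\qquad
F_*\lambda=(|\det DF|\,\lambda)\circ F^{-1}.
\]
Then $v$ solves the source-free equation for $(\sigma,\lambda)$ if and only
if $v\circ F^{-1}$ solves it for $(F_*\sigma,F_*\lambda)$. Let $B_r$ be the
open disc of radius $r$ about the origin. The ideal cloak for $B_1$ is the
medium $(F_*I,F_*1)$ given by the singular map
\begin{equation}\label{eq:F}
F(y)=\Big(1+\frac{|y|}2\Big)\frac y{|y|}\quad(0<|y|\le2),\qquad
F(y)=y\quad(|y|>2).
\end{equation}

\subsection{The limit problem with interior sources}

We allow the cloaked region to be any Lipschitz domain $D\subset B_1$ with
$0\in D$. It contains a source $p\in L^2(D)$ and a measurable medium
$(\sigma_a,\lambda_a)$. The matrix $\sigma_a$ is real, symmetric, bounded
and uniformly positive, and $\lambda_a$ lies between two positive
constants. Let $A=\sigma_a$ in $D$ and $A=I$ elsewhere, and write
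\[
\la f,g\ra=\int_D f\bar g\,\lambda_a^{-1}dx .
\]

Until Section~\ref{sec:domains} we take $\Omega=B_3$. The incident wave is
a solution $w\in H^1(\Omega)$ of $(\Delta+\omega^2)w=0$, and the total wave
$u$ satisfies one of two outer conditions:
\begin{itemize}
\item[(D)] $u=w$ on $\p\Omega$;
\item[(S)] $u-w$ continues to a solution in $|x|>2$ that satisfies the
Sommerfeld radiation condition.
\end{itemize}
The setting of \cite{LZ} is (D) with $w=0$, and that of \cite{Ng} is (S).
Put $\cZ=\{n\in\Z:J_{|n|}(3\omega)=0\}$ in case (D), and $\cZ=\emptyset$ in
case (S). This set is finite, and it is empty exactly when the background
problem is well posed. Let
\[
\mu_n=|n|\quad(n\notin\cZ),\qquad \mu_n=-|n|\quad(n\in\cZ).
\]

Let $H=H^1(B_1)$, with norm $\|\cdot\|$. For $U\in H$ let
$U_n=\frac1{2\pi}\int_0^{2\pi}U(1,\theta)e^{-in\theta}d\theta$. Define the
Hermitian form
\begin{equation}\label{eq:T}
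T(U,\phi)=\int_{B_1}A\nabla U\cdot\nabla\bar\phi\,dx-\omega^2\la U,\phi\ra
+2\pi\sum_n\mu_nU_n\bar\phi_n .
\end{equation}
The \emph{limit problem} with source $p$ is $T(U,\phi)=-\la p,\phi\ra$ for
all $\phi\in H$. Extended to $r>1$ by $\sum U_nr^{-\mu_n}e^{in\theta}$, a
solution satisfies
\begin{equation}\label{eq:plane}
\nabla\cdot A\nabla U+\omega^2\lambda_a^{-1}1_DU=\lambda_a^{-1}1_Dp
\qquad\text{in }\R^2 .
\end{equation}
If $\cZ=\emptyset$ the extension is bounded, and this is the transmission
problem of \cite{Ng}. If $D=B_1$ the limit problem is
$\lambda_a\nabla\cdot\sigma_a\nabla U+\omega^2U=p$ in $B_1$, with
\begin{equation}\label{eq:bc}
\nu\cdot\sigma_a\nabla U+(-\p_\theta^2)^{1/2}U
-2\sum_{n\in\cZ}|n|U_ne^{in\theta}=0\qquad\text{on }\p B_1 .
\end{equation}
Without the last term this is the condition of \cite{LZ}. (The factor of
the normal derivative is written there as
$\kappa=(\sigma_a\lambda_a)^{-1/2}$. Continuity of the flux gives
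$\sigma_a$.)

\section{Approximate cloaking with interior sources at all frequencies}
\label{sec:approx}

For small $\rho>0$ put $\e=1/|\log\rho|$. We consider the two schemes
\[
\text{(I)}\quad R=1+\rho/2,\qquad\qquad\text{(II)}\quad R=1 .
\]
Let $F_\rho:\Omega\setminus\rho D\to\Omega\setminus RD$ be any bi-Lipschitz
map which is the identity for $|y|\ge2$ and equals $Ry/\rho$ on
$\p(\rho D)$. For $D=B_1$ one may take
\[
F_\rho(y)=\Big(R+\frac{(2-R)(|y|-\rho)}{2-\rho}\Big)\frac y{|y|},
\qquad\rho\le|y|\le2 .
\]
In scheme (I) this is the restriction of \eqref{eq:F} used in \cite{LZ},
and in scheme (II) it is the map of \cite{KSVW,Ng}. Let
$(\sigma_\rho,\lambda_\rho)$ be $((F_\rho)_*I,(F_\rho)_*1)$ outside $RD$
and $(\sigma_a(x/R),\lambda_a(x/R))$ in $RD$. Extending $p$ by zero, we
look for $u\in H^1(\Omega)$ such that
\begin{equation}\label{eq:approx}
(\lambda_\rho\nabla\cdot\sigma_\rho\nabla+\omega^2)u=R^{-2}p(x/R)
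\quad\text{in }\Omega,\qquad u\text{ satisfies (D) or (S)}.
\end{equation}

Extend $F_\rho$ to $\rho D$ by $Ry/\rho$, and set
\[
v=u\circ F_\rho,\qquad U(x)=v(\rho x).
\]
Thus $U(x)=u(Rx)$ in $D$ is the wave inside the cloak, and $v=u$ for
$|x|\ge2$ is the wave that an observer sees. We have
$(\Delta+\omega^2)v=0$ outside $\rho D$, and
\begin{equation}\label{eq:U}
\nabla\cdot A\nabla U+\omega^2\big(R^2\lambda_a^{-1}1_D+\rho^21_{D^c}\big)U
=\lambda_a^{-1}p .
\end{equation}
Write $N=\|p\|_{L^2(D)}+\|w\|_{H^1(\Omega)}$. Constants may depend on
$\omega$, $D$, $\Omega$ and the medium, but never on $\rho$, $p$, $w$ or a
Fourier index. Remainders in expansions of $v$ are measured in
$C^1(\{r_0\le|y|\le3\})$, for an arbitrary fixed $r_0\in(0,2)$ on which the
constants may also depend.

Let $j_n(r)=|n|!\,(2/\omega)^{|n|}J_{|n|}(\omega r)$. For $n\notin\cZ$ let
$Z_n(r)e^{in\theta}$ be the solution of the Helmholtz equation in $r>0$
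which vanishes at $r=3$ in case (D) and is radiating in case (S). We
normalize it by $Z_0\sim\log(1/r)$ and $Z_n\sim r^{-|n|}$, $n\neq 0$, as
$r\to0$. For $n\in\cZ$ let $Z_n=j_n$. Put
$\mu_n(\rho)=-\rho Z_n'(\rho)/Z_n(\rho)$.

\begin{lemma}\label{lem:bessel}
For small $\rho$, none of the numbers $Z_n(\rho)$ vanishes. If $n\in\cZ$,
then $\mu_n(\rho)=\mu_n+O(\rho^2)$. If $n\notin\cZ$, then
\[
\mu_n(\rho)=\begin{cases}
\e+O(\e^2),&n=0,\\
1-\omega^2\rho^2/\e+O(\rho^2),&|n|=1,\\
|n|-\dfrac{\omega^2\rho^2}{2(|n|-1)}+O(\rho^4/\e),&|n|\ge2,
\end{cases}
\]
and $1/Z_0(\rho)=\e+O(\e^2)$, while for $n\ne0$ and $0<r\le3$
\[
1/Z_n(\rho)=\rho^{|n|}\big(1+O(\rho^2/\e)\big),\qquad
|Z_n(r)|+r|Z_n'(r)|/|n|\le Cr^{-|n|}.
\]
\end{lemma}

\begin{proof}
We may take $n\ge0$. Let $y_0=-\frac\pi2Y_0(\omega r)$ and
$y_n=-\frac{\pi(\omega/2)^n}{(n-1)!}Y_n(\omega r)$ for $n\ge1$. With
$L=\log(4/r)$, the series for $J_n$ and $Y_n$ \cite[9.1.10--11]{AS} give,
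for $0<r\le3$,
\begin{gather*}
r^{-n}j_n=1+O\Big(\frac{r^2}{n+1}\Big),\qquad
y_0=\log\frac1r+\text{const}+O(r^2L),\\
ry_1=1+\frac{\omega^2r^2}2\log\frac1r+O(r^2),\qquad
r^ny_n=1+\frac{\omega^2r^2}{4(n-1)}+O(r^4L)\quad(n\ge2).
\end{gather*}
The remainders keep these bounds under $r\p_r$. The last bound is uniform
in $n$, because the $k$-th term of the finite sum in $r^ny_n$ is at most
$(\omega r/2)^{2k}/k!$, and the other terms carry the factor
$(\omega r/2)^{2n}/(n!(n-1)!)$. The first formula settles the case
$n\in\cZ$.

For $n\notin\cZ$ we have $Z_n=y_n-\tau_nj_n$. In case (D),
$\tau_n=y_n(3)/j_n(3)$. In case (S),
$|\tau_n|=\pi(\omega/2)^{2n}/(n!(n-1)!)$ for $n\ge1$. In both cases
$|\tau_n|\le C9^{-n}$. For $n\geq1$, the function $\tau_nr^nj_n$ is
therefore $O((r/3)^{2n})$, and its derivative under $r\p_r$ is
$O(n(r/3)^{2n})$. On $r\le1$ these are $O(r^2)$ for $n=1$ and $O(r^4)$
uniformly for $n\ge2$. The claims follow from
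$\mu_n(r)=n-r\p_r(r^nZ_n)/(r^nZ_n)$.
\end{proof}

Expand $w=\sum\beta_nj_n(r)e^{in\theta}$. Then $\beta_0=w(0)$, and
$|\beta_n|\le CN$ by Parseval's identity. By Lemma~\ref{lem:bessel}, the
trace of $U$ on $\p B_1$ and the outer condition determine $v$ in
$\rho<r<3$:
\begin{equation}\label{eq:v}
v=w+\sum_nc_nZ_n(r)e^{in\theta},\qquad
c_n=\frac{U_n-\beta_nj_n(\rho)}{Z_n(\rho)} .
\end{equation}
The same lemma shows that, for each fixed $k\ge1$,
\begin{equation}\label{eq:tail}
\sum_{|n|\ge k,\ n\notin\cZ}c_nZ_ne^{in\theta}
=O\big(\rho^k(\|U\|+N)\big).
\end{equation}
From \eqref{eq:v}, the Fourier coefficients of $\p_rU$ on $\p B_1$ are
$g_n-\mu_n(\rho)U_n$, where
\begin{equation}\label{eq:g}
g_n=\beta_n\big(\rho j_n'(\rho)+\mu_n(\rho)j_n(\rho)\big).
\end{equation}
Hence \eqref{eq:approx} is equivalent to
\begin{equation}\label{eq:var}
T_\rho(U,\phi)=\cF(\phi):=-\la p,\phi\ra+2\pi\sum_ng_n\bar\phi_n
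\qquad\text{for all }\phi\in H,
\end{equation}
where
\[
T_\rho(U,\phi)=\int_{B_1}A\nabla U\cdot\nabla\bar\phi
-R^2\omega^2\la U,\phi\ra-\rho^2\omega^2\int_{B_1\setminus D}U\bar\phi
+2\pi\sum_n\mu_n(\rho)U_n\bar\phi_n .
\]

To expand \eqref{eq:var}, define the \emph{moments} $m_n(U)=U_n$ for
$n\notin\cZ$ and $m_n(U)=0$ for $n\in\cZ$. For $k=1,2$ let
\begin{gather*}
(U,\phi)_k=\sum_{n=\pm k}m_n(U)\overline{m_n(\phi)},\qquad
(\beta,\phi)_k=\sum_{n=\pm k}\beta_n\overline{m_n(\phi)},\\
[U,\phi]=\int_{B_1\setminus D}U\bar\phi\,dx
+\pi\sum_{|n|\ge2}\frac{U_n\bar\phi_n}{|n|-1}.
\end{gather*}
We have $g_n=0$ for $n\in\cZ$. For $n\notin\cZ$, Lemma~\ref{lem:bessel}
gives $g_0=\beta_0(\e+O(\e^2))$ and
$g_n=2|n|\beta_n\rho^{|n|}(1+O(\rho^2/\e))$, $n\ne0$. Therefore
\begin{equation}\label{eq:Fexp}
\begin{split}
\cF(\phi)={}&-\la p,\phi\ra
+2\pi\big(\e w(0)+O(\e^2N)\big)\overline{m_0(\phi)}\\
&+4\pi\rho(\beta,\phi)_1+8\pi\rho^2(\beta,\phi)_2
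+O(\rho^3\e^{-1}N\|\phi\|).
\end{split}
\end{equation}
Let $\alpha=\mu_0(\rho)$ if $0\notin\cZ$ and $\alpha=\e$ otherwise, so that
$\alpha=\e+O(\e^2)$. Then
\begin{equation}\label{eq:Texp}
T_\rho(U,\phi)=T(U,\phi)+2\pi\alpha\,m_0(U)\overline{m_0(\phi)}
+E_\rho(U,\phi).
\end{equation}
In scheme (I), where $R^2=1+\rho+\rho^2/4$,
\begin{equation}\label{eq:EI}
E_\rho(U,\phi)=-\rho\omega^2\la U,\phi\ra+O(\rho^2\e^{-1}\|U\|\|\phi\|).
\end{equation}
In scheme (II) with $\cZ=\emptyset$,
\begin{equation}\label{eq:EII}
E_\rho(U,\phi)=2\pi(\mu_1(\rho)-1)(U,\phi)_1-\rho^2\omega^2[U,\phi]
+O(\rho^4\e^{-1}\|U\|\|\phi\|).
\end{equation}

\subsection{Resonant states and their moments}

The form $T$ is a compact perturbation of a coercive form, so it is
Fredholm of index zero. Its kernel $M$ is the finite dimensional space of
\emph{resonant states}. Put
\[
M_k=\{e\in M:\ m_n(e)=0\text{ for }|n|<k\}.
\]
If $\cZ=\emptyset$, then $M_k$ consists of the states that are
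$O(|x|^{-k})$ at infinity, and
$[e,e']=\lim_{s\to\infty}\int_{B_s\setminus D}e\,\overline{e'}\,dx$ for
$e\in M_2$, $e'\in M$.

\begin{lemma}\label{lem:pos}
The form $\la\cdot,\cdot\ra$ is positive definite on $M$. If
$\cZ=\emptyset$, then $[\cdot,\cdot]$ is positive definite on $M_2$.
\end{lemma}

\begin{proof}
We use Alessandrini's unique continuation theorem \cite{Al} in the
following form. A real weak solution of $\nabla\cdot A\nabla e+Ve=0$ in
$\R^2$, with $A$ bounded, measurable and uniformly elliptic and $V$
bounded, is zero if it vanishes on a nonempty open set. By
\eqref{eq:plane}, this applies to the real and imaginary parts of $e\in M$.
Now $\la e,e\ra=0$ means that $e$ vanishes in $D$, and for $e\in M_2$,
$[e,e]=0$ means that $e$ vanishes outside $D$.
\end{proof}

We may thus regard $M$ as a subspace of $L^2(D,\lambda_a^{-1}dx)$. Let $P$
and $P_1$ be the orthogonal projections onto $M$ and $M_1$. With
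$H_0=\{\phi\in H:P\phi=0\}$ we have $H=H_0\oplus M$. By the Fredholm
alternative, the limit problem with source $p-Pp$ is solvable, uniquely up
to an element of $M$.

The next lemma inverts $T_\rho$. Its point is that only the test functions
are rescaled, and not the unknown.

\begin{lemma}\label{lem:scales}
Let $M=H_1\oplus\dots\oplus H_J$, let $Q_0=T$, $Q_1,\dots,Q_J$ be bounded
forms on $H$, and let $\delta_0=1$ and $\delta_j=\delta_j(\rho)>0$.
Suppose that
\begin{itemize}
\item[(a)] $|\delta_j^{-1}T_\rho(V,\phi)-Q_j(V,\phi)|\le C\e\|V\|\|\phi\|$
for $V\in H$, $\phi\in H_j$, $0\le j\le J$;
\item[(b)] if $Q_j(V,\cdot)$ vanishes on $H_j$ for every $j$, then $V=0$.
\end{itemize}
Then $T_\rho$ is invertible for small $\rho$. If $T_\rho(V,\cdot)=G$, then
for every $V^*\in H$
\begin{equation}\label{eq:scales}
\|V-V^*\|\le C\e\|V^*\|+C\sum_{j=0}^J\
\sup_{\phi\in H_j,\ \|\phi\|\le1}\big|\delta_j^{-1}G(\phi)-Q_j(V^*,\phi)\big|.
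\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_j$ be the projections of $H=H_0\oplus\dots\oplus H_J$, and set
\[
\tilde T_\rho(V,\phi)=\sum\delta_j^{-1}T_\rho(V,\pi_j\phi),\quad
Q(V,\phi)=\sum Q_j(V,\pi_j\phi),\quad
\tilde G=\sum\delta_j^{-1}G\circ\pi_j .
\]
Regard forms as operators from $H$ to its antidual. Since $Q-T$ has finite
rank, $Q$ has index zero, and by (b) it is invertible. By (a),
$\|\tilde T_\rho-Q\|\le C\e$, so $\tilde T_\rho^{-1}$ exists and is
uniformly bounded for small $\rho$. The equation $T_\rho V=G$ is equivalent
to $\tilde T_\rho V=\tilde G$, that is, to
$\tilde T_\rho(V-V^*)=(\tilde G-QV^*)+(Q-\tilde T_\rho)V^*$.
\end{proof}

The coefficient $c_0$ in \eqref{eq:v} needs a separate argument, because
$U_0$ can be far smaller than the error in \eqref{eq:scales}.

\begin{lemma}\label{lem:mono}
Let $0\notin\cZ$. Let $\psi=0$ if $M=M_1$, and otherwise fix $\psi\in M$
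with $\psi_0=1$. Put $a=-\la p,\psi\ra/2\pi$. Suppose that a solution $U$
of \eqref{eq:var} satisfies
\[
|E_\rho(U,\phi)|\le CN\|\phi\|\quad(\phi\in H),\qquad
|E_\rho(U,\psi)|\le C\e N .
\]
Then $c_0=a+O(\e N)$. If moreover $\psi=0$, $p=0$ and
$|E_\rho(U,\phi)|\le C\e N\|\phi\|$ for all $\phi$, then
$c_0=-\e w(0)+O(\e^2N)$.
\end{lemma}

\begin{proof}
If $\psi\ne0$, take $\phi=\psi$ in \eqref{eq:var}. By \eqref{eq:Fexp} and
\eqref{eq:Texp}, $2\pi\alpha U_0=2\pi a+O(\e N)$, so $U_0=a/\e+O(N)$.

If $\psi=0$, the functional $V\mapsto V_0$ vanishes on $M$. Hence there is
$\chi\in H$ with $T(V,\chi)=V_0$ for all $V\in H$. Taking $\phi=\chi$ gives
\[
(1+2\pi\alpha\bar\chi_0)U_0=\cF(\chi)-E_\rho(U,\chi).
\]
So $U_0=O(N)$, and $U_0=O(\e N)$ under the additional hypotheses. In each
case insert the result in
$c_0=(\e+O(\e^2))(U_0-w(0)+O(\rho^2N))$.
\end{proof}

\subsection{The truncated cloak at an arbitrary frequency}

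Consider scheme (I). If $M\ne M_1$, let $\psi\in M$ be
$\la\cdot,\cdot\ra$-orthogonal to $M_1$, with $\psi_0=1$. Otherwise let
$\psi=0$. Put
\[
h=\omega^{-2}P_1p,\qquad a=-\la p,\psi\ra/2\pi .
\]
Let $U^\circ$ be the solution of the limit problem with source $p-Pp$ such
that
\begin{equation}\label{eq:selI}
U^\circ_0=w(0)\ \text{ if }\psi\ne0,\qquad
\omega^2\la U^\circ,e\ra=-4\pi(\beta,e)_1\quad(e\in M_1).
\end{equation}
The first condition fixes the free multiple of $\psi$, and the second then
fixes the free element of $M_1$. So $U^\circ$ exists, is unique, and is
$O(N)$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\omega>0$ be arbitrary. In scheme (I), with either outer condition,
problem \eqref{eq:approx} is uniquely solvable for all small $\rho$, and
\begin{gather}
\big\|U-\big(\rho^{-1}h+\e^{-1}a\psi+U^\circ\big)\big\|
\le C\e\big(\rho^{-1}\|h\|+\e^{-1}|a|+N\big),\label{eq:inI}\\
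v=w+aZ_0+\sum_{n=\pm1}m_n(h)Z_ne^{in\theta}
+\sum_{n\in\cZ}c_nj_ne^{in\theta}+O(\e N).\label{eq:outI}
\end{gather}
The last sum is a Dirichlet eigenfunction of $\Omega$ or zero, with $c_n$
given by \eqref{eq:v}. For fixed $p$ and $w$ the following hold as
$\rho\to0$.
\begin{itemize}
\item[(i)] If $Pp=0$, then $\|U-U^\circ\|\le C\e N$. If $P_1p\neq0$, then
$\rho U\to h\ne0$. If $P_1p=0$ and $Pp\ne0$, then $\e U\to a\psi\ne0$.
\item[(ii)] Let $\cZ=\emptyset$. Then $v$ converges, and its limit is $w$
if and only if
\[
(Pp)_0=(Pp)_1=(Pp)_{-1}=0 .
\]
In that case $v-w=O(\e N)$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:scales} with
\[
\begin{array}{lll}
H_1=\C\psi,&\delta_1=\e,&Q_1(V,\phi)=2\pi m_0(V)\overline{m_0(\phi)},\\[2pt]
H_2=M_1,&\delta_2=\rho,&Q_2(V,\phi)=-\omega^2\la V,\phi\ra .
\end{array}
\]
Since $T(V,\phi)=0$ for $\phi\in M$ and $m_0$ vanishes on $M_1$, condition
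(a) follows from \eqref{eq:Texp}, \eqref{eq:EI} and $\rho/\e\le C\e$. For
(b), the equations on $H_0$, $H_1$, $H_2$ give in turn $V\in M$,
$V\in M_1$, and, by Lemma~\ref{lem:pos}, $V=0$. This proves unique
solvability.

Take $G=\cF$ and $V^*=\rho^{-1}h+\e^{-1}a\psi+U^\circ$. For $\phi\in H_0$
we have $T(V^*,\phi)=-\la p,\phi\ra=\cF(\phi)+O(\e N\|\phi\|)$. By
\eqref{eq:Fexp} and \eqref{eq:selI}, if $\psi\neq0$ then
\[
Q_1(V^*,\psi)=2\pi\big(a/\e+w(0)\big)=\e^{-1}\cF(\psi)+O(\e N),
\]
and for $\phi\in M_1$
\[
Q_2(V^*,\phi)=-\rho^{-1}\la p,\phi\ra+4\pi(\beta,\phi)_1
=\rho^{-1}\cF(\phi)+O(\rho N\|\phi\|).
\]
Now \eqref{eq:scales} gives \eqref{eq:inI}, and (i) follows.

In particular $\rho U=h+O(\e N)$. Hence $c_n=h_n+O(\e N)$ for $n=\pm1$,
$n\notin\cZ$, and the sum \eqref{eq:tail} with $k=2$ is $O(\rho N)$. By
\eqref{eq:EI},
\begin{equation}\label{eq:EUI}
E_\rho(U,\phi)=-\omega^2\la h,\phi\ra+O(\e N\|\phi\|).
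\end{equation}
As $\la h,\psi\ra=0$, Lemma~\ref{lem:mono} gives $c_0=a+O(\e N)$ when
$0\notin\cZ$. When $0\in\cZ$ we have $a=0$. This proves \eqref{eq:outI}.

Finally, let $\cZ=\emptyset$. By \eqref{eq:outI}, $v\to w$ exactly when
$a=0$ and $h_{\pm1}=0$. The condition $a=0$ means that $Pp\in M_1$, and
then $Pp=\omega^2h$. This proves (ii).
\end{proof}

In \cite{LZ} the source $p\in C_0^\infty(D)$ is not dilated. Our constants
do not depend on $p$, so this case is covered by applying the theorem to
\[
R^2p(Rx)=p+\rho\big(p+\tfrac12x\cdot\nabla p\big)+O(\rho^2).
\]
Statements (i) and (ii) persist, with constants depending on $p$, except
that for $Pp=0$ the limit becomes
$U^\circ+(2\omega^2)^{-1}P_1(x\cdot\nabla p)$. The hypothesis of
\cite{LZ} is $\cZ=\emptyset$ and $M=\{0\}$. Their locally uniform
convergence follows from (i), (ii) and interior elliptic estimates.

If $\cZ\ne\emptyset$, the conclusion of \cite{LZ} has to be changed. For
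instance, let $M=\{0\}$ and $w=0$. The limit then obeys \eqref{eq:bc} when
$D=B_1$, and $\rho^{|n|}c_n\to U_n^\circ$ for $n\in\cZ$. So the exterior
wave is at least of order $\rho^{-|n|}$ whenever $U^\circ_n\neq0$.

\subsection{The cloak with a fixed cloaked region}

Consider scheme (II) with $\cZ=\emptyset$, which in case (S) is no
restriction on $\omega$. Let
\[
W=\{e\in M_1:\ [e,e']=0\text{ for all }e'\in M_2\}.
\]
By Lemma~\ref{lem:pos}, $M_1=W\oplus M_2$. Hence $(\cdot,\cdot)_1$ is
positive definite on $W$, and $\dim W\le2$. We redefine $\psi$, $h$ and
$U^\circ$ as follows. If $M=M_1$, let $\psi=0$. Otherwise let $\psi\in M$
be the unique state with
\[
\psi_0=1,\qquad(\psi,e)_1=0\quad(e\in W),\qquad[\psi,e]=0\quad(e\in M_2).
\]
Again $a=-\la p,\psi\ra/2\pi$. Define $h\in M_2$ and $k,l\in W$ by
\begin{gather*}
\omega^2[h,e]=\la p,e\ra\quad(e\in M_2),\\
2\pi\omega^2(k,e)_1=\la p,e\ra,\qquad
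\omega^2(l,e)_1=-2(\beta,e)_1\quad(e\in W).
\end{gather*}
Let $U^\circ$ be the solution of the limit problem with source $p-Pp$ such
that $U_0^\circ=w(0)$ if $\psi\ne0$, and
\[
(U^\circ,e)_1=0\quad(e\in W),\qquad
\omega^2[U^\circ,e]=-8\pi(\beta,e)_2\quad(e\in M_2).
\]
These conditions fix in turn the free elements of $\C\psi$, $W$ and $M_2$.

\begin{theorem}\label{thm:second}
In scheme (II) with $\cZ=\emptyset$, problem \eqref{eq:approx} is uniquely
solvable for all small $\rho$, and
\begin{equation}\label{eq:inII}
\begin{split}
\Big\|U-\Big(\frac h{\rho^2}+\frac{\e k}{\rho^2}&+\frac{\e l}\rho
+\frac{a\psi}\e+U^\circ\Big)\Big\|\\
&\le C\e\Big(\frac{\|h\|}{\rho^2}+\frac{\e\|k\|}{\rho^2}
+\frac{\e\|l\|}\rho+\frac{|a|}\e+N\Big),
\end{split}
\end{equation}
\begin{equation}\label{eq:outII}
v=w+aZ_0+\frac\e\rho\sum_{n=\pm1}k_nZ_ne^{in\theta}
+\sum_{n=\pm2}h_nZ_ne^{in\theta}
+O\Big(\e N+\frac{\e^2}\rho\|k\|\Big).
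\end{equation}
For fixed $p$ and $w$ the following hold as $\rho\to0$.
\begin{itemize}
\item[(i)] $U$ stays bounded if and only if $Pp=0$ and $l=0$, and then
$\|U-U^\circ\|\le C\e N$. Otherwise the first nonzero term of the expansion
in \eqref{eq:inII} is the exact leading term of $U$.
\item[(ii)] If $k\ne0$, then $v$ grows exactly like $\e/\rho$. If $k=0$,
then $v$ converges. The limit is $w$ if and only if there is $h'\in M_3$
such that
\begin{equation}\label{eq:crit}
\la p,e\ra=\int_{\R^2\setminus D}h'\,\bar e\,dx\qquad\text{for all }e\in M .
\end{equation}
In that case $v-w=O(\e N)$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:scales} with
\[
\begin{array}{lll}
H_1=\C\psi,&\delta_1=\e,&Q_1(V,\phi)=2\pi V_0\bar\phi_0,\\[2pt]
H_2=W,&\delta_2=\rho^2/\e,&Q_2(V,\phi)=-2\pi\omega^2(V,\phi)_1,\\[2pt]
H_3=M_2,&\delta_3=\rho^2,&Q_3(V,\phi)=-\omega^2[V,\phi].
\end{array}
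\]
Condition (a) follows from \eqref{eq:Texp}, \eqref{eq:EII} and
Lemma~\ref{lem:bessel}. For (b), the four equations give in turn $V\in M$,
$V\in M_1$, $V\in M_2$ and $V=0$.

Let $G=\cF$, and let $V^*$ be the expansion in \eqref{eq:inII}. The
residuals in \eqref{eq:scales} on $H_0$ and $H_1$ are $O(\e N)$, as in the
previous proof. For $\phi\in W$ and $\phi\in M_2$ respectively,
\begin{align*}
Q_2(V^*,\phi)&=-\e\rho^{-2}\la p,\phi\ra+4\pi\e\rho^{-1}(\beta,\phi)_1,\\
Q_3(V^*,\phi)&=-\rho^{-2}\la p,\phi\ra+8\pi(\beta,\phi)_2 .
\end{align*}
By \eqref{eq:Fexp}, these differ from $\delta_j^{-1}\cF(\phi)$ by
$O(\e N\|\phi\|)$. This proves \eqref{eq:inII}. Statement (i) follows,
since $Pp=0$ is equivalent to $h=k=0$ and $a=0$.

The error in \eqref{eq:inII} is too large to determine $c_{\pm1}$ when
$h\ne0$, so we first subtract the leading term. By \eqref{eq:Texp} and
\eqref{eq:EII}, $V=U-\rho^{-2}h$ satisfies $T_\rho(V,\cdot)=G$ with
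\[
G(\phi)=\cF(\phi)+\omega^2[h,\phi]+O(\rho^2\e^{-1}N\|\phi\|).
\]
Apply \eqref{eq:scales} with $V^*=\e\rho^{-2}k$. Recall that $[h,\cdot]$
vanishes on $W$, and that $\omega^2[h,\cdot]=\la p,\cdot\ra$ on $M_2$. The
residuals on $H_0,H_1,H_2,H_3$ are therefore $O(N)$, $O(N/\e)$,
$O(\e N/\rho)$ and $O(N/\e)$. Thus
\begin{equation}\label{eq:fine}
\rho^2U=h+\e k+O\big(\e^2\|k\|+\e\rho N\big).
\end{equation}
As $h_{\pm1}=0$, formula \eqref{eq:v} gives
\[
c_{\pm1}=\e\rho^{-1}k_{\pm1}+O(\e^2\rho^{-1}\|k\|+\e N),\qquad
c_{\pm2}=h_{\pm2}+O(\e N).
\]
By \eqref{eq:tail}, the modes $|n|\ge3$ contribute $O(\rho N)$. Inserting
\eqref{eq:fine} in \eqref{eq:EII}, we get
\begin{equation}\label{eq:EUII}
E_\rho(U,\phi)=-2\pi\omega^2(k,\phi)_1-\omega^2[h,\phi]+O(\e N\|\phi\|).
\end{equation}
Both main terms vanish for $\phi=\psi$, so $c_0=a+O(\e N)$ by
Lemma~\ref{lem:mono}. This proves \eqref{eq:outII}.

If $k\ne0$, then $(k_1,k_{-1})\ne0$, which gives the growth in (ii). By
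\eqref{eq:outII}, $v\to w$ exactly when $k=0$, $a=0$ and $h\in M_3$. In
that case \eqref{eq:crit} holds with $h'=\omega^2h$, as one checks on each
of $\C\psi$, $W$ and $M_2$. Conversely, \eqref{eq:crit} on $M_2$ forces
$h'=\omega^2h$, and on $W$ and $\C\psi$ it then forces $k=0$ and $a=0$.
\end{proof}

Whatever the multiplicity of the resonance, hiding a source thus imposes at
most three linear conditions in scheme (I), and at most five in scheme
(II). For $p=0$ they are all satisfied.

\begin{corollary}\label{cor:passive}
Let $\cZ=\emptyset$ and $p=0$. In both schemes, resonant or not,
\[
\|u-w\|_{H^1(B_3\setminus B_2)}\le
\frac{C}{|\log\rho|}\|w\|_{H^1(B_3)} .
\]
The rate is exact if $M=M_1$ and $w(0)\ne0$.
\end{corollary}

\begin{proof}
The bound is contained in \eqref{eq:outI} and \eqref{eq:outII}. If $M=M_1$,
then \eqref{eq:EUI}, \eqref{eq:EUII} and Lemma~\ref{lem:mono} give
$c_0=-\e w(0)+O(\e^2N)$.
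\end{proof}

All the regimes occur for a homogeneous isotropic disc $D=B_1$. Let
$\cZ=\emptyset$ and $\kappa=(\sigma_a\lambda_a)^{-1/2}$. For $n\ge0$, the
function $e=J_n(\kappa\omega r)e^{in\theta}$ is a resonant state when
\[
\sigma_a\kappa\omega J_n'(\kappa\omega)+nJ_n(\kappa\omega)=0,
\]
and then $J_n(\kappa\omega)\ne0$. Take $p=e$ and $w=0$. Only the $n$-th
mode is excited, so the two theorems and \eqref{eq:v} give the following
exact orders.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\text{scheme (I)}}&\multicolumn{2}{c}{\text{scheme (II)}}\\
&\text{inside}&\text{outside}&\text{inside}&\text{outside}\\ \hline
n=0&|\log\rho|&1&|\log\rho|&1\\
n=1&\rho^{-1}&1&\rho^{-2}/|\log\rho|&\rho^{-1}/|\log\rho|\\
n\ge2&\rho^{-1}&\rho^{n-1}&\rho^{-2}&\rho^{n-2}
\end{array}
\]
The source with $n=2$ is hidden by one scheme and visible in the other. For
$n=0$ the exterior wave has a finite nonzero limit. This agrees with the
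lower bound in \cite{Ng}, which is restated with the value $+\infty$ in
\cite{NV}. Finally, at a resonance with $n=1$, take $p=0$ and
$\nabla w(0)\ne0$ in scheme (II). Then $l\neq0$, so the passive object is
cloaked while $\|U\|$ grows like $\rho^{-1}/|\log\rho|$.

\subsection{Non-circular outer boundaries}\label{sec:domains}

Now let $\Omega\supset\overline{B_3}$ be a bounded Lipschitz domain, and
impose $u=w$ on $\p\Omega$. The objects $Z_n$, $T$, $M$, and so on are
those of case (S). Remainders in expansions of $v$ are measured in
$H^1(\Omega\setminus B_{r_0})$.

Let $\mathcal E$ be the space of solutions of
$(\Delta+\omega^2)\varphi=0$ in $H_0^1(\Omega)$. If $\mathcal E=\{0\}$, let
$Ks$ denote the solution of the Helmholtz equation in $\Omega$ that equals
$s$ on $\p\Omega$. If $\varphi\in\mathcal E$ is nonzero, its leading Taylor
term at the origin is a homogeneous harmonic polynomial. Let $\Pi$ be the
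orthogonal projection of $L^2(\p B_1)$ onto the span of these polynomials.
Let $T^\Pi$ be the form \eqref{eq:T} with its boundary term replaced by
\[
\int_{\p B_1}\big((-\p_\theta^2)^{1/2}(1-2\Pi)U\big)\,\bar\phi\,d\theta .
\]

\begin{proposition}\label{prop:domains}
(i) Let $\mathcal E=\{0\}$, and replace each multipole $Z_ne^{in\theta}$ by
$(1-K)(Z_ne^{in\theta})$. Then Theorem~\ref{thm:main} holds in $\Omega$. So
do the unique solvability, formula \eqref{eq:outII} and part (ii) of
Theorem~\ref{thm:second}.

(ii) Let $\mathcal E\ne\{0\}$ and $w=0$, and suppose that $T^\Pi$ has
trivial kernel. In both schemes the problem is uniquely solvable for small
$\rho$, and $\|U-U^\circ\|\le C\e N$, where
$T^\Pi(U^\circ,\cdot)=-\la p,\cdot\ra$.
\end{proposition}

\begin{proof}
By Green's representation formula, a solution of the Helmholtz equation in
$\Omega\setminus\overline{B_\rho}$ is uniquely a sum $\tilde w+s$, where
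$\tilde w$ is a solution in $\Omega$ and $s$ is radiating in $|y|>\rho$.

(i) The problem in $\Omega$ is equivalent to problem (S) with an incident
wave $\tilde w$ such that $\tilde w+Ks=w$. Write the scattered wave of
problem (S) as $s=S\tilde w+s_p$, where $s_p$ is due to the source. A
radiating solution is bounded in $H^1(\Omega\setminus B_2)$ by its trace on
$\p B_2$. So \eqref{eq:outI} and \eqref{eq:outII} for (S) hold in
$H^1(\Omega\setminus B_{r_0})$, and $S$ and $KS$ are $O(\e)$. Therefore
$(1+KS)\tilde w=w-Ks_p$ has a unique solution, and
\[
\tilde w=w-Ks_p+O(\e N'),\qquad v-w=(1-K)s_p+O(\e N'),
\]
where $N'=N+\|s_p\|_{H^1(\Omega\setminus B_{r_0})}$. This gives both
exterior expansions. In scheme (I) we have
$\tilde w-w=O(\e N+|a|+\|h\|)$, and the resulting change of $U^\circ$ is
absorbed by the right side of \eqref{eq:inI}. A nonzero finite sum of
multipoles is singular at the origin, so it is not annihilated by $1-K$.
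Hence the criteria for $v\to w$ are unchanged.

(ii) Filtering $\mathcal E$ by the order of vanishing at the origin, choose
a basis $\varphi^1,\dots,\varphi^m$ with leading terms
$r^{d_i}\eta^i(\theta)$, where the $\eta^i$ form an orthonormal basis of
the range of $\Pi$. For $\gamma\in H^{1/2}(\p B_1)$ let
\[
s_\gamma=\sum\gamma_nZ_n(r)e^{in\theta}/Z_n(\rho).
\]
By Lemma~\ref{lem:bessel}, $s_\gamma=O(\e\|\gamma\|)$ in
$H^{1/2}(\p\Omega)$. The Dirichlet problem in $\Omega$ with data $s_\gamma$
is solvable if and only if
$\int_{\p\Omega}s_\gamma\,\p_\nu\overline{\varphi^i}=0$ for all $i$. Let
$\beta_n^i$ be the coefficients of $\varphi^i$ in the functions
$j_ne^{in\theta}$. Moving the integral to $\p B_\rho$ by Green's formula,
the condition becomes
\[
\sum_{|n|\ge d_i}\gamma_n\overline{\beta_n^i}\,
\big(\rho j_n'(\rho)+\mu_n(\rho)j_n(\rho)\big)=0 .
\]
The bracket was estimated before \eqref{eq:Fexp}. Dividing by its value at
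$n=d_i$, we obtain
\begin{equation}\label{eq:compat}
(\gamma,\eta^i)_{L^2(\p B_1)}+O(\e\|\gamma\|)=0,\qquad i=1,\dots,m .
\end{equation}
Now let $K$ be a fixed bounded operator on $H^{1/2}(\p\Omega)$ which solves
the Dirichlet problem whenever it is solvable, and whose values are
solutions in $\Omega$. The solutions in $\Omega\setminus\overline{B_\rho}$
that vanish on $\p\Omega$ are exactly
\[
v=s_\gamma-Ks_\gamma+\sum b_i\rho^{-d_i}\varphi^i,
\]
with $b\in\C^m$ and $\gamma$ subject to \eqref{eq:compat}. Up to errors
$O(\e(\|\gamma\|+|b|))$ in $H^{1/2}$ and $H^{-1/2}$ respectively, on
$\p B_1$ we have
\[
U=\gamma+\sum b_i\eta^i,\qquad
-\p_rU=(-\p_\theta^2)^{1/2}\Big(\gamma-\sum b_i\eta^i\Big).
\]
The first relation and \eqref{eq:compat} form an $O(\e)$ perturbation of an
invertible system for $(\gamma,b)$. Its solution satisfies
$\gamma=(1-\Pi)U$ and $\sum b_i\eta^i=\Pi U$, up to $O(\e\|U\|)$. Together
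with \eqref{eq:U}, the second relation now shows that the problem is
equivalent to $(T^\Pi+O(\e))(U,\cdot)=-\la p,\cdot\ra$. The form $T^\Pi$
has index zero and trivial kernel, so a Neumann series finishes the proof.
\end{proof}

We end with the limits of these results. If $\omega^2$ is a Dirichlet
eigenvalue of $\Omega$ and $T^\Pi$ also has a kernel, we have found the
asymptotics only for scheme (I) in the disc. In the other such cases the
leading perturbation need not be definite on the kernel, and we do not
determine the rates. We also make no claim about \eqref{eq:inII} for
non-circular $\Omega$. Finally, the constants depend on the contents of the
cloak, and without absorption this dependence cannot be avoided
\cite{KOVW,Ng}.

\end{document}
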